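\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
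\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hocolim}{\operatorname*{hocolim}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ku}{\mathrm{ku}}

\title{Stable homotopy type of equivariant Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}


\begin{abstract}
Let a finite group $G$ act faithfully on a smooth complex affine variety $X$ of dimension at least two.
We show that the Hilbert scheme of finite $G$-invariant subschemes of $X$, stabilized by adding free orbits, computes the equivariant connective $K$-homology of $X$ if and only if no non-trivial element of $G$ fixes a divisor.
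For a linear action without reflections, the stable integral cohomology ring is therefore free on the Chern classes of the tautological bundles.
On the other hand, homological stability can fail, already in degree zero.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The theorem of Dold and Thom \cite{DT} recovers homology from configurations of points: for a connected CW complex $X$ and $i\ge 1$,
\[
	\colim_N\pi_i(\mathrm{Sym}^NX) \simeq H_i(X;\ZZ).
\]
Segal \cite{Seg} showed that labelling the points by vector spaces gives connective $K$-homology instead.
In this paper we find the corresponding statement for Hilbert schemes of points on orbifolds.
In dimension three and higher these schemes are singular and reducible, and there is no analogue for them of Hartshorne's connectedness theorem \cite{Har}.
Nevertheless, their homotopy type can be determined in the limit of many points.

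Consider first a finite subgroup $G\subset\GL(V)$.
For a representation $\rho$ of $G$, let $\Hilb_G^\rho(V)$ be the space of finite $G$-invariant subschemes $Z\subset V$ with $\OO_Z\simeq\rho$, cf.\ \cite{Bri}.
Each irreducible representation $W\in\Irr(G)$ gives a \textit{tautological bundle} $\EE_W:=\Hom_G(W,\OO_Z)$ on this space.
Adding a free orbit far from the origin defines, up to homotopy, a map from $\Hilb_G^\rho(V)$ to $\Hilb_G^{\rho+\reg}(V)$, where $\reg$ is the regular representation; see Definition \ref{def:stable}.
A \textit{reflection} is an element of $G$ whose fixed locus is a hyperplane.

\begin{thm}[Corollaries \ref{cor:linear} and \ref{cor:refl}]\label{thm0:linear}
Let $G\subset\GL(V)$ be a finite subgroup, where $\dim V\ge 2$.
If $G$ contains no reflection, then for every $\rho$ the tautological bundles give a weak equivalence
\[
	\hocolim_N\Hilb_G^{\rho+N\reg}(V) \simeq \prod_{W\in\Irr(G)}BU.
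\]
In particular, the integral cohomology of the left hand side is the polynomial ring on the classes $c_i(\EE_W)$.
For arbitrary $G$ and $\rho=0$, the same holds with $\Irr(G/G_0)$ in place of $\Irr(G)$, where $G_0$ is the subgroup generated by reflections.
\end{thm}

Much is known in dimension two, where the Hilbert schemes are smooth \cite{Fog}.
For the trivial group the Betti numbers are computed in \cite{ES,Got}.
For abelian groups the schemes $\Hilb^\rho_G(\CC^2)$ are irreducible \cite{MS}, and for subgroups of $\SL_2$ they are quiver varieties, whose cohomology is generated by tautological classes \cite{MN}.
In dimension three, $\Hilb^\reg_G(V)$ is smooth and irreducible for subgroups of $\SL_3$ \cite{BKR}, but it can be reducible for subgroups of $\GL_3$ \cite{CMT}.
The closest earlier results in arbitrary dimension concern the trivial group.
Hoyois, Jelisiejew, Nardin, Totaro and Yakerson \cite{HJNTY} fix the length $d$, let the dimension tend to infinity, and obtain $B\GL_{d-1}$.
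Totaro \cite{Tot} shows that the Hilbert scheme of points of $\CC^n$ is homotopy equivalent to the punctual one.
We know of no earlier determination of the limit for general finite groups in a fixed dimension $n\ge 3$, even on connected components.

Theorem \ref{thm0:linear} is deduced from a statement about affine varieties.
We write $\Hilb^\infty_G(X)$ for the stabilized Hilbert scheme of an affine $G$-variety $X$, and $\KK_G(X)$ for the group completion of the moduli space of equivariant modules of finite length on $X$.
The latter is the equivariant version of Segal's space (Lemma \ref{lem:segal}), and we denote its homotopy groups by $\ku^G_*(X)$.

\begin{thm}[Theorem \ref{thm:main}]\label{thm0:main}
Let a finite group $G$ act faithfully on a Cohen--Macaulay affine variety $X$ of dimension at least two.
If no non-trivial element of $G$ fixes a divisor pointwise, then the map
\[
	\Hilb^\infty_G(X) \to \KK_G(X)
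\]
which remembers only the module $\OO_Z$ is a weak equivalence.
If $X$ is smooth, then this condition is also necessary.
\end{thm}

Two things distinguish a structure sheaf from a general equivariant module: it is generated by invariant elements, and one generator is enough.
We deal with them separately.
The number of generators is reduced to one by placing the module between two consecutive powers of a complete intersection ideal, as in Iarrobino's families of ideals \cite{Iar}.
On structure sheaves this operation is a variant of the basic double link \cite{LR}, and it is homotopic to adding free orbits.
Generation by invariants is a condition at the points with non-trivial stabilizers, and it is where the hypothesis on divisors enters.
We achieve it by extending the module by a section of a Cohen--Macaulay sheaf on a divisor, which can then be moved away from those points.

One might expect each homology group to reach its limit after finitely many steps, as it does for symmetric products.
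This is false.

\begin{thm}[Corollary \ref{cor:fail}]\label{thm0:fail}
There is an action of an abelian group $G$ of order $40$ on a smooth affine variety $X$ of dimension $7$, free outside codimension two, with the following property.
For every positive integer $N\equiv 2\pmod 4$, the space of invariant subschemes which have the same class in $\ku^G_0(X)$ as $N$ free orbits has at least $4N$ connected components.
\end{thm}

Thus the passage to the limit in Theorem \ref{thm0:main} cannot be replaced by a stable range.
We do not decide whether there is a stable range for linear actions, and we do not treat projective varieties.

The paper is arranged as follows.
Section \ref{fam} introduces families of modules and the space $\KK_G(X)$.
Section \ref{hilb} defines the stabilized Hilbert scheme and compares it with modules generated by invariants.
Section \ref{gen} removes the condition on generation and proves Theorems \ref{thm0:main} and \ref{thm0:linear}.
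Section \ref{fail} constructs the example of Theorem \ref{thm0:fail}.

\subsubsection*{Convention}

Varieties are irreducible and defined over $\CC$.
A scheme is regarded as a topological space through its complex points with the Euclidean topology.
The letter $T$ always denotes a finite CW complex, and $[T,-]$ denotes the set of free homotopy classes of maps.
We write $RU(G)$ for the representation ring of $G$.

\section{Families of modules and $K$-homology}\label{fam}

Fix an affine variety $X=\Spec(A)$ with a faithful action of a finite group $G$.
By a \textit{module} we mean a $G$-equivariant $A$-module.

\begin{definition}\label{def:family}
Let $R$ be the ring of continuous complex functions on $T$ and let $A_R:=A\otimes R$.
A \textit{family} over $T$ is a $G$-equivariant $A_R$-module which is finitely generated and projective over $R$.
A family is \textit{admissible} if each of its fibers is generated as an $A$-module by its $G$-invariant elements.

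We write $M_0\sim M_1$ if there is a family over $T\times[0,1]$ whose restrictions to the two ends are isomorphic to $M_0$ and $M_1$.
We write $M_0\approx M_1$ if there is an admissible such family.
\end{definition}

\begin{remark}\label{rem:family}
By Swan's theorem, a family is a vector bundle on $T$ with compatible fiberwise actions of $A$ and $G$.
Sections which generate all fibers over $A$ generate the family over $A_R$, since $T$ is compact.
By the Cayley--Hamilton theorem, for each $f\in A$ a family is annihilated by a monic polynomial in $f$ of positive degree with coefficients in $R$.
The relations $\sim$ and $\approx$ are equivalence relations, on families and on admissible families respectively, and they are compatible with direct sums.
\end{remark}

\begin{example}\label{ex:orbit}
For $x\in X$, let $o_x:=\bigoplus_{g\in G}\CC_{gx}$ be the module induced from the skyscraper $\CC_x$.
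It depends continuously on $x$.
If the orbit of $x$ is free, then $o_x$ is the structure sheaf of this orbit.
In that case it is admissible, and it is the only simple module supported on the orbit.
We fix one free orbit and denote its structure sheaf by $o$.
Since $X$ and its free locus are path connected, we have $o_x\sim o$ for all $x$, and $o_x\approx o$ if the orbit of $x$ is free.
\end{example}

\begin{lemma}\label{lem:split}
Let $0\to M'\to M\to M''\to 0$ be an exact sequence of families.
Then $M\sim M'\oplus M''$.
If $M'$ and $M''$ are admissible, then $M\approx M'\oplus M''$.
\end{lemma}
\begin{proof}
Split the sequence as a sequence of $G$-vector bundles.
Then $A$ acts by block triangular matrices.
Multiplying the off-diagonal block by $s\in[0,1]$ gives a family over $T\times[0,1]$, each fiber of which is an extension of a fiber of $M''$ by a fiber of $M'$.
Since taking invariants is exact, an extension of modules generated by invariants is generated by invariants.
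\end{proof}

For a finite-dimensional unitary representation $E$ of $G$, let $\Mod_E(X)$ be the affine scheme of $A$-module structures on $E$ which are compatible with $G$.

\begin{definition}\label{def:k}
We define
\[
	\MM_G(X):=\coprod_E\Mod_E(X)_{h\Aut_G(E)},
\]
where $E$ runs over the isomorphism classes of representations and the subscript denotes the homotopy quotient.
This is the homotopy type of the stack of families, so that $[T,\MM_G(X)]$ is the set of families over $T$ modulo $\sim$.
Direct sum makes it an $\mathbb{E}_\infty$-space.
We let $\KK_G(X)$ be its group completion and write $\ku^G_i(X):=\pi_i\KK_G(X)$.
\end{definition}

The next lemma explains the notation.
Let $\Conf_E(X)\subset\Mod_E(X)$ be the subspace of those structures for which $E$ is an orthogonal direct sum $\bigoplus_{x\in X}E_x$, with $A$ acting on $E_x$ by evaluation at $x$.

\begin{lemma}\label{lem:segal}
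The subspace $\Conf_E(X)$ is a deformation retract of $\Mod_E(X)$, equivariantly for the group of unitary automorphisms of the representation $E$.
\end{lemma}
\begin{proof}
Embed $X$ equivariantly in a unitary representation $\CC^k$.
Then $\Mod_E(X)$ is a closed $\Aut_G(E)$-stable subset of $(\CC^k\otimes\End E)^G$, and its points are commuting tuples $(a_1,\dotsc,a_k)$.
By the theorem of Neeman and Schwarz \cite{Nee,Sch}, a closed invariant algebraic subset of a representation of a reductive group deformation retracts onto the zero set of the moment map, equivariantly for a maximal compact subgroup.
Here the moment map is $\sum_j[a_j,a_j^*]\in\End_G(E)$.

Choose an orthonormal basis in which all $a_j$ are upper triangular.
The first diagonal entry of $\sum_j[a_j,a_j^*]$ is the sum of the squared absolute values of the off-diagonal entries in the first rows.
By induction on the size, the moment map vanishes if and only if all $a_j$ are diagonal.
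Its zero set is therefore $\Conf_E(X)$.
\end{proof}

\begin{remark}
Hence $\MM_G(X)$ is the space of invariant configurations in $X$ labelled by Hermitian vector spaces, and it depends only on the underlying $G$-space of $X$.
For trivial $G$ this is Segal's model of connective $K$-homology \cite{Seg}.
For its equivariant version, see \cite[\S6.3]{Swd}.
\end{remark}

\begin{lemma}\label{lem:gp}
Every element of $[T,\KK_G(X)]$ has the form $[M]-k[o]$ for a family $M$ and an integer $k\ge 0$.
We have $[M_0]=[M_1]$ if and only if $M_0\oplus o^{\oplus k}\sim M_1\oplus o^{\oplus k}$ for some $k\ge 0$.
\end{lemma}
\begin{proof}
The localization of an $\mathbb{E}_\infty$-space at a point $o$ is the mapping telescope of adding $o$, provided that the cyclic permutation of $o^{\oplus 3}$ is a null-homotopic loop \cite[Proposition 5.1]{BEHKSY}.
This holds here because the permutation lies in the connected group $\GL_3(\CC)$ of automorphisms of $o^{\oplus 3}$.

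It remains to see that the localization is grouplike.
A module $M$ of finite length is a direct summand of $M\otimes\reg$, which is induced from the underlying $A$-module of $M$.
It thus has a filtration with quotients of the form $o_x$, and $M\otimes\reg\sim o^{\oplus\dim M}$ by Lemma \ref{lem:split} and Example \ref{ex:orbit}.
\end{proof}

\begin{example}\label{ex:cone}
Suppose that $A$ has a $G$-invariant non-negative grading with $A_0=\CC$.
Multiplying $A_d$ by $s^d$, for $s\in[0,1]$, contracts $\Mod_E(X)$ equivariantly to a point.
Hence $\MM_G(X)\simeq\prod_{W\in\Irr(G)}\coprod_dB\GL_d(\CC)$, and the functors $\Hom_G(W,-)$ give
\[
	\KK_G(X)\simeq RU(G)\times\prod_{W\in\Irr(G)}BU.
\]
\end{example}

\section{Equivariant Hilbert schemes}\label{hilb}

From now on, $X$ is Cohen--Macaulay of dimension $n\ge 2$.
Let $\Hilb_G(X)$ be the locus of $G$-fixed points in $\coprod_d\Hilb^d(X)$.
The standard affine charts of the Hilbert scheme have the entries of the multiplication matrices as coordinates.
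Therefore a continuous map $Z\colon T\to\Hilb_G(X)$ is the same as a family of the form $\OO_Z=A_R/I$ for a $G$-invariant ideal $I$.
Such a family is admissible.
We write $Z_0\simeq Z_1$ if the two maps to $\Hilb_G(X)$ are homotopic.

\begin{notation}\label{not:pi}
Choose a Noether normalization $\CC[f_1,\dotsc,f_n]\subset A^G$.
The resulting morphism $\pi\colon X\to\CC^n$ is finite, and it is flat since $X$ is Cohen--Macaulay.
Choose a hypersurface $\Delta\subset\CC^n$ such that over $\CC^n\setminus\Delta$ the morphism $\pi$ is \'etale and the action is free.
For $0\le r<r'\le\infty$, we let
\[
	X_r:=\{x\in X : |\pi(x)|<r\},
	\qquad
	U(r,r'):=\{x\in X : r<|\pi(x)|<r',\ \pi(x)\notin\Delta\}.
\]
The supports of the fibers of a family over $T$ all lie in one $X_r$.
A finite union of orbits is always given the reduced scheme structure.
\end{notation}

\begin{lemma}\label{lem:end}
Fix $r\ge 0$.
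If $r'$ is sufficiently large, then for every $k$ the space of unions of $k$ distinct orbits in $U(r,r')$ is path connected.
\end{lemma}
\begin{proof}
It suffices to show that the manifold $U(r,r')$ is connected.
It is a finite covering of the connected manifold $\{r<|b|<r'\}\setminus\Delta$, so we only have to join the points of one fiber.

By Bertini's theorem \cite[\S6]{Jou}, the preimage under $\pi$ of a general affine line $\ell\subset\CC^n$ is irreducible.
Since $n\ge 2$, the lines which miss the closed ball of radius $r$ form a non-empty open set in the Euclidean topology.
So we can choose such a line with $\ell\not\subset\Delta$ and $\pi^{-1}(\ell)$ irreducible.
Then $\pi^{-1}(\ell\setminus\Delta)$ is a path connected subset of $U(r,\infty)$ which contains a fiber.
Finitely many paths join the points of this fiber, and they lie in $U(r,r')$ for large $r'$.
\end{proof}

\begin{definition}\label{def:stable}
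Fix an integer $e\ge 1$.
For each integer $N\ge 0$, let $H_N\subset\Hilb_G(X)$ be the open subset of subschemes supported in $X_N$, and choose a union $Y_N$ of $e$ orbits in $U(N,N+1)$.
The \textit{stabilized Hilbert scheme} $\Hilb^\infty_G(X)$ is the mapping telescope of the maps
\[
	H_N\to H_{N+1},\qquad Z\mapsto Z\sqcup Y_N.
\]
The maps $H_N\to\KK_G(X)$ given by $Z\mapsto[\OO_Z]-eN[o]$ are compatible up to homotopy.
Any choice of such homotopies gives a map
\[
	\tau\colon\Hilb^\infty_G(X)\to\KK_G(X).
\]
We take $e=1$ except in the proof of Corollary \ref{cor:genuine}, but the arguments below allow any $e$.
\end{definition}

\begin{theorem}\label{thm:main}
If no non-trivial element of $G$ fixes a divisor of $X$ pointwise, then $\tau$ is a weak equivalence.
If $X$ is smooth and some non-trivial element fixes a divisor pointwise, then $\tau$ is not surjective on $\pi_0$.
\end{theorem}

We prove this in Section \ref{gen}.
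Here we establish the part of the argument which needs no assumption on the fixed loci.

\begin{lemma}\label{lem:key}\leavevmode
\begin{enumerate}[label=\upshape{(\Alph*)},leftmargin=*]
\item For every admissible family $M$ over $T$, there are $k\ge 0$ and $Z\colon T\to\Hilb_G(X)$ with $M\oplus o^{\oplus k}\sim\OO_Z$.
\item Let $Z_0,Z_1\colon T\to\Hilb_G(X)$ be supported in $X_r$, and suppose that $\OO_{Z_0}\approx\OO_{Z_1}$.
Then $Z_0\sqcup Y\simeq Z_1\sqcup Y$ for some finite union $Y$ of orbits in $U(r,\infty)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textit{Step 1: complete intersections.}
Let $p=(p_1,\dotsc,p_n)$, where $p_i\in R[f_i]$ is monic of degree $d_i\ge 1$.
Then $P:=R[p_1,\dotsc,p_n]$ is a polynomial ring over which $R[f_1,\dotsc,f_n]$ is finite free.
Hence $A_R$ is finitely generated and projective over $P$.
For $l\ge 1$, consider the invariant ideal
\[
	\fa_l(p):=(p_1,p_2)^l+(p_3,\dotsc,p_n)\subset A_R.
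\]
It is extended from a monomial ideal of $P$.
By projectivity, $F_l(p):=A_R/\fa_l(p)$ is a family, and
\begin{equation}\label{eq:free}
	\fa_l(p)/\fa_{l+1}(p)\simeq\bigoplus_{j=0}^lA_R/(p_1,\dotsc,p_n)\cdot p_1^{l-j}p_2^j.
\end{equation}

Let $b\in\CC^n\setminus\Delta$ and $y_i:=f_i-b_i$.
Linear interpolation between $p_i$ and $y_i^{d_i}$ gives a homotopy in $\Hilb_G(X)$ from $F_l(p)$ to a constant subscheme.
This subscheme is the preimage under $\pi$ of a subscheme of $\CC^n$ defined by monomials in the $y_i$.
Hartshorne's distraction \cite{Har} replaces each factor $y_i^a$ of these monomials by $y_i(y_i-s)\dotsm(y_i-(a-1)s)$.
The result is flat in $s$ and reduced for $s\ne 0$, cf.\ \cite[Proposition 4.15]{CEVV}.
Taking $s$ small and pulling back along $\pi$, we arrive at a union $Y$ of free orbits, arbitrarily close to $\pi^{-1}(b)$.
It depends only on $l$, the degrees $d_i$, the point $b$ and the value of $s$.

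\textit{Step 2: reduction to one generator.}
Let $M$ be an admissible family, and choose invariant generators $m_0,\dotsc,m_l$ with $l\ge 1$.
Choose $p$ as above such that each $p_i$ annihilates $M$.
By \eqref{eq:free}, there is an equivariant surjection
\[
	\fa_l(p)\to\fa_l(p)/\fa_{l+1}(p)\to M,\qquad p_1^{l-j}p_2^j\mapsto m_j.
\]
Its kernel $J$ is an invariant ideal of $A_R$, and we have an exact sequence
\begin{equation}\label{eq:ext}
	0\to M\to A_R/J\to F_l(p)\to 0.
\end{equation}
Hence $A_R/J$ is a family, and it defines a map $\Phi(M,m,p)\colon T\to\Hilb_G(X)$.
The construction commutes with restriction in $T$, since $A_R/J$ is the pushout of $F_{l+1}(p)$ and $M$ along \eqref{eq:free}.
Now (A) follows from \eqref{eq:ext}, Lemma \ref{lem:split} and Step 1.

\textit{Step 3: the case of a structure sheaf.}
Suppose that $M=\OO_Z=A_R/I$ is supported in $X_r$ and that $m=(1,0,\dotsc,0)$.
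Choose $b\notin\Delta$ with $|b_1|>r$, and let $Y\subset U(r,\infty)$ be as in Step 1.
We claim that $\Phi(M,m,p)\simeq Z\sqcup Y$.

Let $q\in R[f_1]$ be any monic polynomial of degree $d_1$; it need not annihilate $M$.
Put $p':=(q,p_2,\dotsc,p_n)$ and
\[
	\fb:=p_2(q,p_2)^{l-1}+(p_3,\dotsc,p_n),\qquad J(q):=q^lI+\fb.
\]
We have $\fa_l(p')=(q^l)+\fb$.
Multiplication by $q^l$ gives an isomorphism
\[
	A_R/(p_2,\dotsc,p_n)\simeq\fa_l(p')/\fb,
\]
because this holds in the polynomial ring $R[q,p_2,\dotsc,p_n]$, over which $A_R$ is flat.
Since $I$ contains $p_2,\dotsc,p_n$, we obtain an exact sequence
\[
	0\to A_R/I\xrightarrow{q^l}A_R/J(q)\to F_l(p')\to 0.
\]
Thus $A_R/J(q)$ is a family for every $q$.
Since $p_1\in I$, we have $J(p_1)=J$.

Apply this over $T\times[0,1]$ to the linear interpolation between $p_1$ and $y_1^{d_1}$.
We get a homotopy from $\Phi(M,m,p)$ to the subscheme defined by $J(q)$ with $q=y_1^{d_1}$.
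For this $q$, the family $F_l(p')$ is supported on $\{f_1=b_1\}$, which does not meet $X_r$.
The ideal $J(q)$ is contained in $I\cap\fa_l(p')$, and comparing lengths gives $A_R/J(q)=\OO_Z\times F_l(p')$.
Finally, apply the homotopy of Step 1 to the second factor.
It stays on $\{f_1=b_1\}$ until the distraction, and near $\pi^{-1}(b)$ afterwards, so it never meets $X_r$.
This proves the claim.

\textit{Step 4: proof of} (B).
Let $M$ be an admissible family over $T\times[0,1]$ with ends $\OO_{Z_0}$ and $\OO_{Z_1}$.
Extend the unit sections at the two ends to an invariant section $m_0$.
Choose $l\ge 1$ sections which span the vector bundle $M^G$, and multiply them by the function $s(1-s)$ on $[0,1]$ to obtain $m_1,\dotsc,m_l$.
Then $m=(m_0,\dotsc,m_l)$ generates every fiber and restricts to $(1,0,\dotsc,0)$ at both ends.
By Step 3, the two ends of the homotopy $\Phi(M,m,p)$ are homotopic to $Z_0\sqcup Y$ and $Z_1\sqcup Y$, with the same $Y$.
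\end{proof}

\section{Generation by invariants and reflections}\label{gen}

\begin{lemma}\label{lem:gen}
Suppose that $G$ acts freely outside a closed subset $S\subset X$ of dimension at most $n-2$.
Then every family $M$ over $T$ fits into an exact sequence of families
\[
	0\to M\to M'\to F\to 0,
\]
where $M'$ and $F$ are admissible and $F\approx o^{\oplus k}$ for some $k\ge 0$.
\end{lemma}
\begin{proof}
Choose a finite-dimensional $G$-invariant subspace $W\subset M$ which generates $M$ over $R$, and let $w:=\dim W$.
Let $G$ act trivially on $\CC^w$.
For a point $x$ with free orbit, the evaluation map
\[
	(A\otimes\Hom(W,\CC^w))^G\to(o_x\otimes\Hom(W,\CC^w))^G\simeq\Hom(W,\CC^w)
\]
is surjective.
Hence there is an equivariant $A$-linear map $\alpha\colon A\otimes W\to A^{\oplus w}$ with $\delta:=\det\alpha\ne 0$.
It gives an exact sequence of modules
\begin{equation}\label{eq:L}
	0\to A\otimes W\xrightarrow{\alpha}A^{\oplus w}\to L\to 0.
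\end{equation}
If $L=0$, then $M$ is a quotient of $A_R^{\oplus w}$, and we take $M'=M$.

Otherwise, $L$ is annihilated by $\delta$, and by \eqref{eq:L} it has depth $n-1$ at every closed point of its support.
The function $\delta$ is semi-invariant.
Applying Noether normalization to $(A/\delta)^G$, we find $g_1,\dotsc,g_{n-1}\in A^G$ such that $A/\delta$ is finite over the polynomial ring $C:=\CC[g_1,\dotsc,g_{n-1}]$.
By the Auslander--Buchsbaum formula, $L$ is finitely generated and projective over $C$.

Choose monic polynomials $h_i\in R[g_i]$ of positive degree which annihilate $M$, and write $(h)$ for the ideal that they generate.
Since $L$ is flat over $C$, tensoring \eqref{eq:L} over $C$ with $(C\otimes R)/(h)$ gives an exact sequence
\[
	0\to A_R/(h)\otimes W\to(A_R/(h))^{\oplus w}\to F\to 0,
	\qquad F:=L\otimes_C(C\otimes R)/(h).
\]
The ring $(C\otimes R)/(h)$ is finite free over $R$, so $F$ is a family.
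Push this sequence out along the surjection $A_R/(h)\otimes W\to M$.
We get an extension $M'$ of $F$ by $M$ which is a quotient of $A_R^{\oplus w}$.
So $M'$ and $F$ are admissible families.

The formula for $F$ gives an admissible family for any choice of monic polynomials $h_i$.
Since $\dim S\le n-2$, there is a point $c\in\CC^{n-1}$ outside the image of $S$ under $(g_1,\dotsc,g_{n-1})$.
Interpolating linearly between $h_i$ and $(g_i-c_i)^{\deg h_i}$, we obtain $F\approx F_c$ for a constant module $F_c$ supported on free orbits.
Its composition factors are of the form $o_x$ for points $x$ with free orbit.
Hence $F_c\approx o^{\oplus k}$ by Lemma \ref{lem:split} and Example \ref{ex:orbit}.
\end{proof}

\begin{corollary}\label{cor:gen}
Under the assumption of Lemma \ref{lem:gen}, let $M_0$ and $M_1$ be admissible families over $T$ with the same class in $[T,\KK_G(X)]$.
Then $M_0\oplus o^{\oplus k}\approx M_1\oplus o^{\oplus k}$ for some $k\ge 0$.
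\end{corollary}
\begin{proof}
By Lemma \ref{lem:gp}, after adding copies of $o$ we may assume that $M_0$ and $M_1$ are the ends of a family $M$ over $T\times[0,1]$.
Apply Lemma \ref{lem:gen} to $M$.
The ends of $M'$ satisfy $M'_0\approx M'_1$, and $M'_i\approx M_i\oplus o^{\oplus k}$ by Lemma \ref{lem:split}.
\end{proof}

A fixed divisor, on the other hand, imposes an inequality on structure sheaves.

\begin{lemma}\label{lem:refl}
Suppose that $X$ is smooth and that a non-trivial element of $G$ fixes a divisor pointwise.
Then there is a non-zero homomorphism $\lambda\colon\ku_0^G(X)\to\mathbb{R}$ such that $\lambda(o)=0$ and $\lambda(\OO_Z)\ge 0$ for every $Z\in\Hilb_G(X)$.
\end{lemma}
\begin{proof}
Let $\sigma$ be such an element, of order $m\ge 2$.
The fixed locus $X^\sigma$ is smooth; let $D$ be a connected component of codimension one.
Since the action is faithful and formally linearizable at a fixed point, $\sigma$ acts on the conormal bundle of $D$ by a primitive $m$-th root of unity.
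Replacing $\sigma$ by another generator of $\langle\sigma\rangle$, we may assume that this root is $\zeta=\exp(2\pi\sqrt{-1}/m)$.

Choose $\varphi\in A$ which is $1$ on $D$ and $0$ on $X^\sigma\setminus D$.
For a module $M$ of finite length, filtering its stalks $M_x$ by the powers of the maximal ideals shows that
\[
	\tr(\sigma\varphi\mid M)=\sum_{x\in D}\tr(\sigma\mid M_x).
\]
The left hand side is continuous in families and the right hand side lies in the countable set $\ZZ[\zeta]$, so both are locally constant.
Hence
\[
	\lambda(M):=\operatorname{Re}\bigl((1-\zeta)\tr(\sigma\varphi\mid M)\bigr)
\]
defines a homomorphism on $\ku_0^G(X)$.
It vanishes on $o$ and is positive on a reduced orbit which meets $D$.

Let $Z\in\Hilb_G(X)$ and $x\in D$.
Choose formal coordinates at $x$ such that $\sigma$ multiplies the first coordinate $y$ by $\zeta$ and fixes the others.
For $0\le j<m$, the $\zeta^j$-eigenspace of $\OO_{Z,x}$ is $y^j\OO_{Z,x}^\sigma$.
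Its dimension $d_j$ therefore satisfies $d_0\ge\dotsb\ge d_{m-1}$, and
\[
	(1-\zeta)\sum_{j=0}^{m-1}d_j\zeta^j=\sum_{j=1}^{m-1}(d_{j-1}-d_j)(1-\zeta^j)
\]
has non-negative real part.
\end{proof}

We now put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The second assertion follows from Lemma \ref{lem:refl}, since $\lambda$ is non-negative on the image of $\tau$.
For the first, we show that
\begin{equation}\label{eq:bij}
	[T,\Hilb^\infty_G(X)]=\colim_N[T,H_N]\to[T,\KK_G(X)]
\end{equation}
is bijective for every $T$.

\textit{Surjectivity.}
By Lemma \ref{lem:gp}, an element of the target has the form $[M]-k[o]$.
By Lemmas \ref{lem:gen} and \ref{lem:split}, we may assume that $M$ is admissible, after changing $k$.
By Lemma \ref{lem:key} (A), we may then assume that $M=\OO_Z$.
Suppose that $Z$ is supported in $X_r$.
Choose $N\ge r+1$ with $eN\ge k$, and a union $Y$ of $eN-k$ orbits in $U(r,r+1)$.
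Then $Z\sqcup Y\colon T\to H_N$ maps to the given element.

\textit{Injectivity.}
Suppose that $Z_0,Z_1\colon T\to H_N$ have the same image.
By Corollary \ref{cor:gen} and Example \ref{ex:orbit}, their structure sheaves become $\approx$-equivalent after we add the same orbits of $U(N,N+1)$ to both.
By Lemma \ref{lem:key} (B), there is a homotopy $Z_0\sqcup Y\simeq Z_1\sqcup Y$ for some finite union $Y$ of orbits in $U(N,\infty)$.
This homotopy is supported in $X_r$ for some $r\ge N$.

Choose an integer $N'\ge r+1$ such that Lemma \ref{lem:end} applies to $U(N,N')$ and $Y$ has at most $e(N'-N)$ orbits.
Adding orbits of $U(r,r+1)$, which do not meet the homotopy, we may assume that $Y$ has exactly $e(N'-N)$ orbits.
By Lemma \ref{lem:end}, we can move $Y$ to $Y_N\sqcup\dotsb\sqcup Y_{N'-1}$ inside $U(N,N')$, and so without meeting $Z_0$ or $Z_1$.
Hence $Z_0$ and $Z_1$ have the same image in $[T,H_{N'}]$.

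It remains to pass from free to based homotopy classes.
Taking $T$ to be a point in \eqref{eq:bij} shows that $\tau$ is bijective on $\pi_0$.
A based sphere whose image under $\tau$ is null-homotopic is freely null-homotopic, hence null-homotopic.
Each element of $\pi_i\KK_G(X)$ lifts up to free homotopy, and the lift can be moved so as to preserve the base point.
Since $\KK_G(X)$ is a grouplike $\mathbb{E}_\infty$-space, its fundamental groups act trivially on its homotopy groups, so this is a based lift.
Thus $\tau$ is bijective on all homotopy groups.
\end{proof}

For a linear action on $V$, we choose the invariants $f_i$ of Notation \ref{not:pi} to be homogeneous.
Scaling by $s\in(0,1]$ then preserves $H_N$ and, for $N\ge 1$ and small $s$, moves any compact subset of $\Hilb_G(V)$ into $H_N$.
Hence $H_N\to\Hilb_G(V)$ is a weak equivalence for $N\ge 1$, and
\[
	\Hilb^\infty_G(V)\simeq\coprod_{\rho\in RU(G)}\hocolim_N\Hilb_G^{\rho+N\reg}(V).
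\]

\begin{corollary}\label{cor:linear}
Let $G\subset\GL(V)$ be a finite subgroup without reflections, where $\dim V\ge 2$.
For every $\rho\in RU(G)$, the tautological bundles give a weak equivalence
\[
	\hocolim_N\Hilb_G^{\rho+N\reg}(V)\to\prod_{W\in\Irr(G)}BU.
\]
In particular, any two points of $\Hilb_G^\rho(V)$ lie in the same connected component after sufficiently many free orbits are added.
\end{corollary}
\begin{proof}
Combine Theorem \ref{thm:main} and Example \ref{ex:cone}.
\end{proof}

\begin{corollary}\label{cor:refl}
Let $G\subset\GL(V)$ be any finite subgroup, where $\dim V\ge 2$, and let $G_0$ be the subgroup generated by reflections.
Then the tautological bundles give a weak equivalence
\[
	\hocolim_N\Hilb_G^{N\reg}(V)\to\prod_{W\in\Irr(G/G_0)}BU.
\]
\end{corollary}
\begin{proof}
Let $A=\CC[V]$, $\bar V:=V/G_0$ and $\bar G:=G/G_0$.
By the Chevalley--Shephard--Todd theorem, $\bar V$ is smooth and $A\simeq A^{G_0}\otimes H$ for a representation $H$ of $G$ whose restriction to $G_0$ is regular.
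Since $\CC[\bar G]\otimes H\simeq\CC[G]$, taking preimages gives a morphism
\[
	\Hilb_{\bar G}^{N\reg}(\bar V)\to\Hilb_G^{N\reg}(V).
\]
The morphism $Z\mapsto Z/G_0$ is a left inverse.
It is also a right inverse, because $A\otimes_{A^{G_0}}\OO_Z^{G_0}\to\OO_Z$ is a surjection of vector spaces of the same dimension.
These homeomorphisms are compatible with adding free orbits.

Suppose that $gG_0$ fixes a divisor of $\bar V$ pointwise.
Then some element of this coset fixes a divisor of $V$ pointwise, and so $g\in G_0$.
We conclude by applying Theorem \ref{thm:main} and Example \ref{ex:cone} to the action of $\bar G$ on $\bar V$.
\end{proof}

Let $\Hilb^\infty(V)$ be the telescope of Definition \ref{def:stable} formed from all finite subschemes of $V$, invariant or not, with each $Y_N$ a free $G$-orbit.
It is a $G$-space.

\begin{corollary}\label{cor:genuine}
If $\dim V\ge 2$ and $G$ contains no reflection, then the map from $\Hilb^\infty(V)$ to the classifying $G$-space for equivariant $K$-theory, given by $\OO_Z-N\reg$ on the $N$-th stage, is a weak equivalence on the fixed points of every subgroup.
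\end{corollary}
\begin{proof}
For a subgroup $G'$, the fixed points of the source form $\Hilb^\infty_{G'}(V)$ with $e=[G:G']$, and those of the target form $RU(G')\times\prod_{\Irr(G')}BU$.
The proof of Theorem \ref{thm:main} only uses the restrictions of $\tau$ to finite complexes, so it applies to this map.
\end{proof}

\section{Failure of homological stability}\label{fail}

The tangent space of $\Hilb_G(X)$ at a subscheme $Z$ with ideal $I$ is $\Hom_A(I,\OO_Z)^G$, cf.\ \cite{Bri}.
If it vanishes, then $Z$ is an isolated point.
We construct isolated points of unbounded length which have the $K$-homology class of a union of free orbits.

Let $\Gamma:=\mu_4\times\mu_5$, with character group $\ZZ/4\times\ZZ/5$.
Let it act on $\CC[x_b:b\in\ZZ/5]$ so that $x_b$ has weight $(1,b)$, and let $Q$ be the quotient by the ideal
\[
	I_0:=(x_ax_b : a\ne b)+(x_0^4)+(x_b^5 : b\ne 0).
\]
Let $\mu_2$ act on $\CC[u,v]$ by $(u,v)\mapsto(-u,-v)$, and let $C_k:=\CC[u,v]/(u,v)^k$ for $k\ge 0$.
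Put $G:=\Gamma\times\mu_2$.

\begin{lemma}\label{lem:rigid}
The representation $Q$ of $\Gamma$ is regular.
For $k\ge 1$, the ideal $I:=I_0+(u,v)^k$ of $\CC[x,u,v]$ satisfies $\Hom(I,Q\otimes C_k)^G=0$.
\end{lemma}
\begin{proof}
A basis of $Q$ consists of $1$, the monomials $x_0^t$ with $1\le t\le 3$, and the monomials $x_b^t$ with $b\ne 0$ and $1\le t\le 4$.
Their weights $(0,0)$, $(t,0)$ and $(t,tb)$ run through $\ZZ/4\times\ZZ/5$ exactly once.

Let $\phi\colon I_0\to Q$ be an equivariant homomorphism.
For $a\ne b$, define $c$ by $2c=a+b$, so that $c\ne a,b$.
By weight, $\phi(x_ax_b)=\kappa x_c^2$ for a scalar $\kappa$.
Then $\kappa x_c^3=x_a\phi(x_bx_c)$ lies in the span of the powers of $x_a$, and so $\kappa=0$.
It follows that the image of the generator which is a power of $x_b$ is annihilated by $x_a$ for every $a\ne b$.
By weight, $\phi(x_0^4)$ is a multiple of $1$, and $\phi(x_b^5)$ is a multiple of $x_0$ for $b\ne 0$.
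Since $x_1\ne 0$ and $x_0^2\ne 0$ in $Q$, both vanish.
Thus $\Hom(I_0,Q)^\Gamma=0$.

The space $\Hom((u,v)^k,C_k)$ has dimension $2\dim C_k=k(k+1)$, since the Hilbert scheme of $d$ points of $\CC^2$ is smooth of dimension $2d$ \cite{Fog}.
It contains all linear maps from the forms of degree $k$ to the forms of degree $k-1$, and by dimension it consists of these.
So it has no $\mu_2$-invariants.

Finally, restriction to $I_0$ and to $(u,v)^k$ gives an equivariant injection
\[
	\Hom(I,Q\otimes C_k)\to\bigl(\Hom(I_0,Q)\otimes C_k\bigr)\oplus\bigl(Q\otimes\Hom((u,v)^k,C_k)\bigr),
\]
and the target has no $G$-invariants.
\end{proof}

Let $\Sigma\subset\CC^5\times\CC$ be the hypersurface
\[
	z^8=1+\sum_bx_b^{20},
\]
where $\Gamma$ acts trivially on $z$.
It is smooth, and it is irreducible by Eisenstein's criterion.
A non-trivial element of $\Gamma$ multiplies each $x_b$ with $b\ne 0$ by a scalar different from $1$, so its fixed locus in $\Sigma$ has dimension at most one.
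Hence $G$ acts on $X:=\Sigma\times\CC^2$ freely outside codimension two, and Theorem \ref{thm:main} applies to $X$.

\begin{corollary}\label{cor:fail}
For every positive integer $N\equiv 2\pmod 4$, the space $\Hilb_G(X)$ has at least $4N$ isolated points $Z$ with $[\OO_Z]=N[o]$ in $\ku_0^G(X)$.
\end{corollary}
\begin{proof}
Let $P_1,\dotsc,P_8$ be the points of $X$ with $x=u=v=0$.
They are fixed by $G$, and $(x,u,v)$ are equivariant local coordinates at each of them.
For $j\in\ZZ$, put $k(j):=2j-1$ if $j>0$ and $k(j):=-2j$ if $j\le 0$.
Let $\varepsilon$ be the sign character of $\mu_2$.
Counting the monomials of even and odd degree gives
\begin{equation}\label{eq:core}
	C_{k(j)}\simeq\mathbf{1}^{\oplus j^2}\oplus\varepsilon^{\oplus(j^2-j)}.
\end{equation}

Let $(j_1,\dotsc,j_8)$ be integers with $\sum_ij_i=0$ and $\sum_ij_i^2=N$.
Let $Z$ be the subscheme which is $\Spec(Q\otimes C_{k(j_i)})$ in the coordinates at $P_i$; it is empty at $P_i$ if $j_i=0$.
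The tangent space at $Z$ is the direct sum of the local contributions, so $Z$ is isolated by Lemma \ref{lem:rigid}.
Different tuples give different subschemes.

We compute the class of $Z$.
By Lemma \ref{lem:split},
\[
	\OO_Z\sim\bigoplus_i\CC_{P_i}\otimes\CC[\Gamma]\otimes C_{k(j_i)},
\]
where $A$ acts on the first factor only.
For a representation $E$ of $\mu_2$, the module induced from $\mu_2$ to $G$ by $\CC_y\otimes E$ depends continuously on $y\in\Sigma\times\{0\}$, and it equals $\CC_{P_i}\otimes\CC[\Gamma]\otimes E$ at $y=P_i$.
Since $\Sigma$ is connected, we can move all summands to $P_1$.
By \eqref{eq:core} and $\sum_ij_i=0$, the representation $\bigoplus_iC_{k(j_i)}$ is $N$ times the regular representation of $\mu_2$.
Hence $\OO_Z\sim o_{P_1}^{\oplus N}\sim o^{\oplus N}$.

It remains to count.
Every solution of $a_1^2+a_2^2+a_3^2+a_4^2=N/2$ gives a tuple $(a_1,-a_1,\dotsc,a_4,-a_4)$.
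Since $N/2$ is odd, Jacobi's four-square theorem shows that there are $8\sum_{d\mid N/2}d\ge 4N$ solutions.
\end{proof}

\end{document}
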